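# How Rare Are Chimera States?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimera states coexist with synchrony in networks of identical oscillators, and the initial phases decide which is seen. Here we determine how likely a chimera is in a large finite network. For two populations of $N$ Kuramoto–Sakaguchi oscillators with coupling disparity $A$ and independent uniform initial phases, we prove that the probability is of order $N^{-(1-A)/A}$ whenever the continuum model has a stable chimera. For almost all parameters with $A<1/2$ we identify the leading constant as a gamma function times the area of a planar set that encodes the basins. The proof uses a global linearization of the continuum flow, which also describes the twisting of the basins exactly. The upper bound extends to any number of populations with positive definite coupling.

## 1. Introduction

Identical oscillators with symmetric coupling need not behave alike. They can divide into a synchronized and a desynchronized group, a pattern known as a chimera state [1, 2]. The simplest example has two populations [3]. There the chimeras coexist with stable synchrony, so one wants to know how often random initial phases produce them [4].

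Martens, Panaggio and Abrams [5] approached this question in the continuum limit. Using simulation and perturbation theory near two invariant rays, they found twisted basins and argued that chimeras need not be rare outcomes of random phases. Later studies of finite networks have estimated basin sizes numerically [6], examined specially prepared initial conditions [7], and modeled finite-size switching among nonidentical oscillators [8]. We know of no result giving the dependence of the chimera probability on network size.

Here we obtain that dependence, including the leading constant (Theorem 4). We use the Möbius reduction of identical oscillators [9, 10], previously applied to this model in [11, 12]. The exponent comes from competing growth rates at a repelling point, a mechanism established for small-noise diffusions by Bakhtin and Chen [13]. In our setting the dimension grows with $N$, and the probability sought can be far smaller than the $N^{-1/2}$ error of the mean-field approximation. An exact law for the growth of phase-space volume overcomes this difficulty.

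*Model.* We consider $n\ge2$ populations of $N\ge3$ oscillators,

$$\dot\theta_k^\sigma=\omega+\sum_{\sigma'=1}^n\frac{K_{\sigma\sigma'}}{N}\sum_{l=1}^N\sin(\theta_l^{\sigma'}-\theta_k^\sigma-\alpha),\tag{1}$$

with $\beta=\pi/2-\alpha\in(0,\pi/2)$. A rotating frame sets $\omega=0$. The matrix $K$ is symmetric, irreducible and positive definite, with nonnegative entries and unit row sums. Its eigenvalues are $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n>0$. The model of [3, 5] has $n=2$, self-coupling $\mu$, cross-coupling $\nu=1-\mu$, and $\lambda_2=A=\mu-\nu\in(0,1)$.

Put $x_k^\sigma=e^{i\theta_k^\sigma}$ and $Z_\sigma=N^{-1}\sum_kx_k^\sigma$. Each oscillator in population $\sigma$ obeys

$$\dot x=\tfrac12(H_\sigma-\bar H_\sigma x^2),\qquad H=e^{-i\alpha}KZ.\tag{2}$$

The continuum model [14] is the flow

$$\dot z_\sigma=\tfrac12(H_\sigma-\bar H_\sigma z_\sigma^2),\qquad H=e^{-i\alpha}Kz,\tag{3}$$

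on $\bar{\mathbb D}^n$, where $\mathbb D$ is the open unit disc. We write $z_\sigma=\rho_\sigma e^{i\phi_\sigma}$ and, for $n=2$, $\psi=\phi_1-\phi_2$. An *attractor* is a compact, asymptotically stable set $\mathcal A$ that is invariant under the flow and under rotations $z\mapsto e^{i\phi}z$. Its basin is $B(\mathcal A)$.

Parameters are fixed as $N\to\infty$. Constants $C$ do not depend on $N$, and $O(N^{-\infty})$ means smaller than every power of $N$.

## 2. Invariant manifolds and fixed points

The faces $S_\sigma=\{\rho_\sigma=1\}$ are invariant. The synchronized state $\mathrm{SS}_0=\{z_1=\dots=z_n,\ \rho_1=1\}$ is an attractor, because its transverse eigenvalues are $-\sin\beta$ and $-(1-\lambda_j)\sin\beta$ for $j\ge2$. On the diagonal $R_0=\{z_1=\dots=z_n\ne0\}$ we have $\dot\rho=\frac12\rho(1-\rho^2)\sin\beta$, so $R_0\subset B(\mathrm{SS}_0)$.

Two identities organize the interior. Define

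$$V=-\sum_\sigma\ln(1-\rho_\sigma^2),\qquad dm=\prod_\sigma\frac{d^2z_\sigma}{(1-\rho_\sigma^2)^2}.$$

The function $V$ is a multi-population version of the one-population potential of [9, 15], and $m$ is hyperbolic volume. Equation (3) gives $\frac{d}{dt}\ln(1-\rho_\sigma^2)=-\mathrm{Re}(\bar z_\sigma H_\sigma)$. Its Euclidean divergence is $\sum_\sigma[K_{\sigma\sigma}\sin\beta-2\,\mathrm{Re}(\bar z_\sigma H_\sigma)]$. Hence

$$\dot V=\sin\beta\;z^*Kz\ \ge\ \lambda_n\sin\beta\,|z|^2,\qquad \operatorname{div}_m\dot z=\kappa:=\sin\beta\,\operatorname{tr}K.\tag{4}$$

Every interior trajectory therefore tends to the origin in backward time. In forward time $V\to\infty$ unless $z=0$, so the trajectory approaches $\bigcup_\sigma S_\sigma$. This proves a numerical observation of [5] and excludes interior cycles and chaos. In fact the interior flow is linear in suitable coordinates.

**Theorem 1.** *Let $Q$ be an orthogonal matrix with $Q^TKQ=\operatorname{diag}(\lambda_j)$. There is a real-analytic diffeomorphism $w:\mathbb D^n\to\mathbb C^n$, with $w=Q^Tz+O(|z|^3)$, that commutes with rotations and turns (3) into*

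$$\dot w=Lw,\qquad L=\tfrac12e^{-i\alpha}\operatorname{diag}(\lambda_1,\dots,\lambda_n).$$

*It carries $m$ to Lebesgue measure and the interior part of $R_0$ onto the punctured $w_1$-axis.*

The proof is in Appendix A. We identify subsets of $\mathbb D^n$ with their images under $w$.

For $n=2$, a *stable chimera* is a hyperbolic attracting fixed point or periodic orbit in the variables $(\rho_1,\rho_2,\psi)$, with $\rho_2<\rho_1=1$ (type SD) or $\rho_1<\rho_2=1$ (type DS). Periodic ones are called breathing. We call $(A,\beta)$ *regular* if almost every point of $\mathbb D^2$ is attracted to $\mathrm{SS}_0$ or to a stable chimera. With $b=\nu/\mu=(1-A)/(1+A)$ and $A<1/2$, define

$$\cot^2\beta_{\rm SN}(A)=\min_{0<q<(1-b)^2}\frac{(4b^2-q)(1-b^2+q)^2}{q\,[(1-b)^2-q]\,[(1+b)^2-q]}.\tag{5}$$

**Theorem 2.** *Almost every $(A,\beta)$ with $A<1/2$ is regular. If $A\le2-\sqrt3$, then every $\beta\ne\beta_{\rm SN}(A)$ is regular, there are no breathing chimeras, and a stable chimera exists exactly when $\beta<\beta_{\rm SN}(A)$.*

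The proof is in Appendix B. Equation (5) is the saddle-node curve of [3], and $2-\sqrt3$ is the endpoint of the Hopf curve found there. The range $A<1/2$ contains the parameter sweep of [5].

## 3. Shape of the basins

Let $n=2$, with $w_{1,2}=(z_1\pm z_2)/\sqrt2+O(|z|^3)$, and put $\gamma=(1-A)/A$. By Theorem 1,

$$\eta=\frac{w_1}{w_2}\,|w_2|^{-\gamma(1-i\cot\beta)}\tag{6}$$

is unchanged by the flow and by rotations. These two operations move any point with $w_2\ne0$ to the unique representative $(\eta,1)$. Thus $\eta$ labels the trajectories of the three-dimensional system, and each basin $B$ is determined by a planar set $\Omega_B$.

On the surface $|w_2|=\varrho$, in the coordinate $w_1/w_2$, the basin is exactly

$$\varrho^{\gamma(1-i\cot\beta)}\,\Omega_B .$$

All these cross-sections are rotated and rescaled copies of one picture. The twist is $(1-A)\cot\beta$ radians per unit of $\ln|w_1|$. For small $A$ and $\beta$ this reduces to the perturbative rate $1/\beta$ of [5].

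Let $\Omega$ be the set of labels whose trajectories do not converge to $\mathrm{SS}_0$, and let $|\Omega|$ be its area. It is compact, since $\eta=\infty$ corresponds to $R_0$, which lies in the open basin of $\mathrm{SS}_0$. Exchanging the populations maps $\eta$ to $-\eta$.

The label $\eta=0$ is the antiphase ray $R_\pi=\{z_1=-z_2\}$. This ray ends at $\mathrm{SS}_\pi=(1,1,\pi)$, where the eigenvalues are $-A\sin\beta$ (twice) and $2\nu\sin\beta$. On $S_1\cap S_2$ we have $\dot\psi=-2\nu\sin\beta\sin\psi$, so both unstable branches of this saddle lead to $\mathrm{SS}_0$. A trajectory starting near $R_\pi$ must therefore converge to $\mathrm{SS}_\pi$ or to $\mathrm{SS}_0$. Consequently the chimera basins do not accumulate at $R_\pi$. The nested arms reported in [5] must end at a positive distance from each point of the ray.

## 4. Probability of a chimera state

Draw the initial phases of (1) independently and uniformly. Let $P_N$ be the probability that the network fails to synchronize, meaning that some phase difference does not tend to zero modulo $2\pi$.

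For general $n$ put $\gamma=1/\lambda_2-1$. Let $g_1,\dots,g_n$ be independent complex Gaussians with density $\pi^{-1}e^{-|g|^2}$. For $j\ge2$, put $\tilde g_j=g_j$ if $\lambda_j=\lambda_2$, and $\tilde g_j=0$ otherwise. The weight of a Borel set $B\subset\mathbb C^n$ is

$$\mathcal W(B)=\frac1\pi\,\mathbb E\,\operatorname{area}\{v\in\mathbb C:(v,\tilde g_2,\dots,\tilde g_n)\in B\}.$$

**Theorem 3.** *Let $F=\mathbb D^n\setminus B(\mathrm{SS}_0)$. Then*

$$\limsup_{N\to\infty}N^\gamma P_N\le\mathcal W(F)<\infty .$$

*For every attractor $\mathcal A$ disjoint from $\mathrm{SS}_0$ and every $\delta>0$,*

$$\liminf_{N\to\infty}N^\gamma\,\mathbb P\big(Z(t)\text{ stays within }\delta\text{ of }\mathcal A\text{ for all large }t\big)\ge\mathcal W(B(\mathcal A)).$$

For two populations the bounds meet. Let $P_N^{\rm SD}$ be the probability that population 1 synchronizes completely while $\limsup_{t\to\infty}|Z_2|<1$. Define $P_N^{\rm DS}$ symmetrically.

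**Theorem 4.** *Let $n=2$ and $0<A<1$. If (3) has a stable chimera, then $|\Omega|>0$, and $P_N$ and $P_N^{\rm SD}=P_N^{\rm DS}$ lie between positive multiples of $N^{-(1-A)/A}$ for large $N$. At every regular parameter value,*

$$\boxed{\ \lim_{N\to\infty}N^{(1-A)/A}P_N=\lim_{N\to\infty}N^{(1-A)/A}\big(P_N^{\rm SD}+P_N^{\rm DS}\big)=\frac{\Gamma(1+1/A)}{\pi}\,|\Omega|.\ }\tag{7}$$

The exponent has a simple interpretation. Both modes start at size $N^{-1/2}$. While the antiphase mode $w_2$ grows to order one, the in-phase mode $w_1$ is amplified by $N^{1/(2A)}$. To stay away from $R_0$, the in-phase mode must start in a disc of radius about $N^{-1/(2A)}$, and this has probability about $N^{1-1/A}$. The next section gives the proof.

## 5. Analysis

### 5.1. Reduction of the finite network

Almost surely the phases are distinct. Each population then has a unique representation, depending smoothly on its phases [9, 16],

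$$x_k=M(\xi_k),\qquad M(\xi)=\frac{z+\zeta\xi}{1+\bar z\zeta\xi},\qquad \sum_k\xi_k=0,\quad\xi_1=1,$$

with $|z|<1$ and $|\zeta|=|\xi_k|=1$. The point $z$ is the conformal barycenter. Equation (2) acts on the disc by Möbius maps [10]. Hence $\xi$ is constant in time, and $z_\sigma=M_\sigma(0)$ solves (2) exactly.

Haar measure on the $n$ Möbius maps is $dm\,d\zeta$, where $d\zeta$ is uniform on the $n$-torus. In the coordinates of Theorem 1 it is Lebesgue measure in $w$ times $d\zeta$.

**Lemma 1.** *Given $\xi$, the initial density with respect to Haar measure is proportional to*

$$\prod_{\sigma,k}\frac{1-|z_\sigma|^2}{|1+\bar z_\sigma\zeta_\sigma\xi_k^\sigma|^2}.\tag{8}$$

*For each $\xi$, the flow of (1) multiplies Haar measure by exactly $e^{\kappa t}$.*

*Proof.* Let $\Delta(x)=\prod_{\sigma,k}|x_k^\sigma-x_{k+1}^\sigma|$, with $k$ taken cyclically. The identity $|M(x)-M(y)|^2=|M'(x)M'(y)|\,|x-y|^2$ gives $\Delta(x)=\Delta(\xi)\prod|M_\sigma'(\xi_k^\sigma)|$. It also shows that $d\theta/\Delta$ is Möbius invariant. This measure is therefore Haar measure times a smooth measure in $\xi$. Multiplying by $\Delta$ yields (8).

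By (2), $\frac d{dt}\ln|x_k-x_{k+1}|=-\frac12\mathrm{Re}[\bar H_\sigma(x_k+x_{k+1})]$. Thus $\frac d{dt}\ln\Delta=-N\sum_\sigma\mathrm{Re}(\bar H_\sigma Z_\sigma)$. The divergence of (1) is this same quantity plus $\kappa$. The divergence with respect to $d\theta/\Delta$ is therefore $\kappa$, and $\xi$ is conserved. ∎

The discrepancy $D(x)$ of $N$ points on the circle is the supremum over arcs of the difference between their empirical measure and the uniform measure. Put $\epsilon=N^{-1/2}\ln N$, and let $\mathcal G$ be the event that $D(\xi^\sigma)\le\epsilon$ for all $\sigma$ and $|w(0)|\le\epsilon$.

**Lemma 2.** *We have $\mathbb P(\mathcal G)=1-O(N^{-\infty})$. If $D(\xi^\sigma)\le\epsilon$, then at all times*

$$|Z_\sigma-z_\sigma|\le C\epsilon|z_\sigma|.\tag{9}$$

*Given $\mathcal G$ and $\xi$, the initial density with respect to Haar measure is, uniformly,*

$$(1+o(1))\,\varphi_N(w)\,\mathbf 1_{|w|\le\epsilon},\qquad\varphi_N(w)=(N/\pi)^ne^{-N|w|^2}.\tag{10}$$

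*Proof.* Integration by parts gives Koksma's inequality: the empirical and uniform means of a smooth function $h$ on the circle differ by at most $D\int|dh|$.

Apply it to $h(x)=(x-z)/(1-\bar zx)$, whose empirical mean is $0$ and whose uniform mean is $-z$. This gives $|z|\le2\pi D(x)$. Up to a rotation, $h$ moves points by $O(|z|)$, and it maps arcs to arcs. Hence $D(\xi)\le CD(x)$. The Dvoretzky–Kiefer–Wolfowitz inequality [17] gives $\mathbb P(D(x)>t)\le2e^{-Nt^2/2}$, which proves the first claim.

Applying Koksma's inequality to $M$ gives $|Z_\sigma-z_\sigma|\le2\pi\epsilon$. This proves (9) for $|z_\sigma|\ge1/2$. The moments $c_j=N^{-1}\sum_k\xi_k^j$ satisfy $c_1=0$ and $|c_j|\le2\pi j\epsilon$. For smaller $|z_\sigma|$, (9) follows from

$$Z-z=(1-|z|^2)\sum_{j\ge2}(-\bar z)^{j-1}\zeta^jc_j .$$

Finally, for $|z|\le C\epsilon$, one population contributes

$$N\ln(1-|z|^2)+2N\,\mathrm{Re}\sum_{j\ge2}\frac{(-\bar z\zeta)^jc_j}{j}=-N|z|^2+O(N\epsilon^3)$$

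to the logarithm of (8). Since $N\epsilon^3\to0$ and $|w|^2=|z|^2+O(\epsilon^4)$, normalization gives (10). ∎

### 5.2. Leaving the incoherent state

Fix a sphere $\Sigma=\{|w|=r\}$ and put $\ell_j=\frac12\lambda_j\sin\beta$. On $\mathcal G$, inequality (9) gives

$$\dot w=Lw+O(\epsilon|w|)\qquad\text{for }|w|\le r.\tag{11}$$

For large $N$, the rate $\frac d{dt}\ln|w|$ thus lies in $[\ell_n/2,\,2\ell_1]$. Almost surely the trajectory leaves the ball at some point $y\in\Sigma$. For $U\subset\Sigma$, write $\hat U=\{e^{tL}y:t\in\mathbb R,\ y\in U\}$.

**Lemma 3.** *Uniformly over Borel sets $U\subset\Sigma$,*

$$\mathbb P(\mathcal G,\ y\in U)=(1+o(1))\,\mathbb P(N^{-1/2}g\in\hat U)+O(N^{-\infty}).$$

*Proof.* Fix $\xi$. Parametrize the punctured ball times the $\zeta$-torus by the exit point $(y,\zeta)$ and the time $t\ge0$ remaining until exit. Let $w(-t)$ denote the backward trajectory from $(y,\zeta)$, and let $J(dy)$ be the flux of the linear field $Lw$ through $\Sigma$.

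By (11), the true flux is $(1+O(\epsilon))J(dy)\,d\zeta$. By Lemma 1, Haar measure equals this flux times $e^{-\kappa t}dt$. The conditional probability of exit through $U$ is therefore

$$(1+o(1))\int_U\int\int_0^\infty\varphi_N(w(-t))\,\mathbf 1_{|w(-t)|\le\epsilon}\,e^{-\kappa t}\,dt\,d\zeta\,J(dy).\tag{12}$$

Variation of constants, with $|w(-s)|\le re^{-\ell_ns/2}$, gives

$$|w(-t)-e^{-tL}y|\le C\epsilon\int_0^te^{-\ell_n(t-s)}e^{-\ell_ns/2}\,ds\le C\epsilon\,e^{-\ell_nt/2}.$$

Both points have norm at least $re^{-2\ell_1t}$. If either has norm at most $2\epsilon$, it follows that $e^{-\ell_nt/2}\le C\epsilon^{\lambda_n/4}$. Their distance is then $O(\epsilon^{1+\lambda_n/4})$. Since $N\epsilon^{2+\lambda_n/4}\to0$, their values of $\varphi_N$ agree up to a factor $1+o(1)$.

We may thus replace $w(-t)$ by $e^{-tL}y$ in (12), using the cutoff $\epsilon/2$ for a lower bound and $2\epsilon$ for an upper bound. In the coordinates $e^{-tL}y$, Lebesgue measure is exactly $e^{-\kappa t}dt\,J(dy)$. The resulting integrals are the Gaussian measure of $\hat U$, up to a tail of size $O(N^{-\infty})$. Averaging over $\xi$ completes the proof. ∎

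**Lemma 4.** *Suppose $U\subset\Sigma$ has positive distance from the $w_1$-axis. Then $\mathcal W(\hat U)<\infty$. The quantity $N^\gamma\,\mathbb P(N^{-1/2}g\in\hat U)$ has upper limit at most $\mathcal W(\hat U)$ if $U$ is closed, and lower limit at least $\mathcal W(\hat U)$ if $U$ is open.*

*Proof.* The set $\hat U$ is invariant under $e^{tL}$, and the law of each $g_j$ is rotation invariant. Taking $t=\ln N/(2\ell_2)$ gives

$$N^\gamma\,\mathbb P(N^{-1/2}g\in\hat U)=\frac1\pi\,\mathbb E\int_{\mathbb C}\mathbf 1_{\hat U}(v,g^{(N)})\,e^{-|v|^2/N^\gamma}\,d^2v,$$

where $g_j^{(N)}=N^{(\lambda_j/\lambda_2-1)/2}g_j\to\tilde g_j$ for $j\ge2$.

Write $w'=(w_2,\dots,w_n)$. On $U$ the norm $|w'|$ is bounded below. Along the flow $|w_1|$ grows at rate $\ell_1$, and $|w'|$ grows at rate at least $\ell_n$. Hence $|w_1|\le C(1+|w'|^{1/\lambda_n})$ on $\hat U$.

The integrand is therefore dominated by the integrable indicator of $|v|\le C(1+|g|^{1/\lambda_n})$. The set $\hat U$ is closed or open in $\mathbb C^n\setminus\{0\}$ when $U$ is. Fatou's lemma and its reverse give the two bounds. ∎

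### 5.3. Final states

By (9), the barycenters solve (3) with an error of size $O(\epsilon)$ for all time. The following standard stability argument shows that such an error cannot change their destination.

**Lemma 5.** *Let $\mathcal K$ be a compact subset of $B(\mathcal A)$ and let $\delta>0$. For large $N$, on $\mathcal G$, any trajectory whose $z$ enters $\mathcal K$ eventually has both $z$ and $Z$ within $\delta$ of $\mathcal A$ forever.*

*Proof.* Choose a closed $\delta'$-neighborhood $\mathcal N\subset B(\mathcal A)$ of $\mathcal A$ whose orbits under (3) stay within $\delta/2$ of $\mathcal A$. Choose $t_0>0$ so that the time-$t_0$ map sends $\mathcal K\cup\mathcal N$ to within $\delta'/2$ of $\mathcal A$.

By Gronwall's inequality, the perturbed trajectory deviates from (3) by $O(\epsilon)$ on any interval of length $t_0$. It therefore reaches $\mathcal N$, returns there after each such interval, and stays within $\delta/2+O(\epsilon)$ of $\mathcal A$ in between. Now use (9). ∎

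Two further facts, proved in Appendix C, pass from order parameters to individual oscillators.

**Lemma 6.** *There is $\delta>0$ such that, for large $N$, almost every solution whose $z$ and $Z$ eventually stay within $\delta$ of $\mathrm{SS}_0$ synchronizes.*

**Lemma 7.** *For every $N\ge3$ and almost every initial condition, $\min_\sigma\max_k|x_k^\sigma-z_\sigma|\to0$.*

*Proof of Theorem 3.* The set $F\cap\Sigma$ is compact and misses the $w_1$-axis. Let $U$ be a small closed neighborhood of it in $\Sigma$. The closure of $\Sigma\setminus U$ is a compact subset of $B(\mathrm{SS}_0)$.

By Lemmas 5 and 6, almost every trajectory in $\mathcal G$ that exits outside $U$ synchronizes. Lemmas 2–4 give $\limsup N^\gamma P_N\le\mathcal W(\hat U)<\infty$. Shrinking $U$ to $F\cap\Sigma$ proves the upper bound.

For the lower bound, take $U$ open with closure in $B(\mathcal A)\cap\Sigma$. Lemmas 3–5 bound the lower limit below by $\mathcal W(\hat U)$. Let $U$ increase to $B(\mathcal A)\cap\Sigma$. ∎

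*Proof of Theorem 4.* For fixed $w_2=g_2$, the map $\eta\mapsto w_1$ defined by (6) multiplies area by $|g_2|^{2/A}$. Since $|g_2|^2$ is a standard exponential variable,

$$\mathcal W(B)=\pi^{-1}\Gamma(1+1/A)\,|\Omega_B|$$

for every Borel set $B$ invariant under the flow and rotations. In particular, $\mathcal W(B)=0$ exactly when $B$ is null.

The basin of a stable chimera is relatively open in $\bar{\mathbb D}^2$, so it has positive weight. If $Z$ eventually stays sufficiently close to an SD chimera, then $\limsup|Z_2|<1$. Lemma 7 then forces population 1 to synchronize almost surely. Theorem 3 and symmetry prove the first assertion.

At regular parameters, the basins of the countably many stable chimeras fill $F$ up to a null set. For any finite collection of these chimeras, the events in Theorem 3 are disjoint when $\delta$ is small. Summing their lower bounds and enlarging the collection gives

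$$\liminf N^\gamma(P_N^{\rm SD}+P_N^{\rm DS})\ge\mathcal W(F).$$

Since $P_N^{\rm SD}+P_N^{\rm DS}\le P_N$, the upper bound in Theorem 3 yields (7). ∎

## 6. Discussion

At fixed parameters, chimeras become rare as the network grows, however large their continuum basins are. The rarity is polynomial. The exponent depends only on the coupling disparity, and the phase lag enters through $|\Omega|$.

For example, take $(A,\beta)=(0.1,0.025)$, the main case studied in [5]. At $q=1/60$ the quotient in (5) is below $360$, so $\beta<\beta_{\rm SN}$. Theorems 2 and 4 then give $P_N\sim(10!/\pi)\,|\Omega|\,N^{-9}$ with $|\Omega|>0$.

We have not estimated the size at which this law sets in, and we have no closed form for $|\Omega|$. There is thus no conflict with simulations in which chimeras are frequent at moderate $N$ and small $\beta$. For $A\ge1/2$, or $n>2$, the bounds of Theorem 3 hold, but showing that they coincide requires more information about the attractors. Indefinite coupling matrices and nonidentical frequencies remain open.

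## Appendix A. Global linearization

We use Poincaré's theorem [18]: if an analytic vector field has a diagonalizable linear part whose eigenvalues are nonresonant and lie in an open half-plane, then it has a unique local analytic linearization tangent to the identity.

Add $i\omega z$ to (3) and treat $z,\bar z$ as independent variables. The eigenvalues at the origin are $\Lambda_j=\frac12\lambda_je^{-i\alpha}+i\omega$ and their conjugates, all with positive real part. Up to conjugation, a resonance has the form

$$\Lambda_j=I\cdot\Lambda+I'\cdot\bar\Lambda,\qquad|I|+|I'|\ge2,$$

for multi-indices $I,I'$. For all but countably many $\omega$, this requires $|I|-|I'|=1$, so that $\omega$ cancels. Since $e^{i\alpha}$ and $e^{-i\alpha}$ are linearly independent over $\mathbb R$, it then requires $I'=0$. Thus $|I|=1$, a contradiction.

Poincaré's theorem therefore applies for generic $\omega$. By uniqueness, the linearization respects complex conjugation, rotations, and the exchange symmetry when $n=2$. Because it commutes with rotations, it has no quadratic terms and also linearizes the system with $\omega=0$.

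Let $\Phi_t$ be the flow of (3). By (4), $\Phi_{-t}z\to0$ for every $z\in\mathbb D^n$. Setting $w(z)=e^{tL}w(\Phi_{-t}z)$ for large $t$ extends the local map to a diffeomorphism onto $\mathbb C^n$.

The image of $m$ and Lebesgue measure both expand by $e^{\kappa t}$. Their density ratio is continuous and flow invariant, so it equals its value $1$ at the origin.

Finally, orbits on $R_0$ decay backward at the fastest rate $\ell_1$, which forces $w_2=\dots=w_n=0$. Invariance under the flow and rotations shows that they fill the punctured axis. ∎

## Appendix B. Dynamics of two populations

**Equations on a face.** On $S_2$ put $a=z_1\bar z_2=X+iY$, $p=|a|^2$, $u=1-p$ and $\tau=\cot\beta$. With time measured in units of $(\mu\sin\beta)^{-1}$, equation (3) becomes

$$a'=f(a)=b(1-a^2)+\tfrac12(1+i\tau)\,u\,(a-b).$$

Let $q=|a-b|^2$, so that $2bX=p+b^2-q$. Define

$$\Psi=1-b^2-2q,\qquad\Pi=[(1-b)^2-q][(1+b)^2-q],$$
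$$\Theta=(1-b^2)(1-3b^2)-(1+3b^2)q .$$

Direct differentiation gives

$$u'=u(\tau bY-p-bX),\qquad q'=u(p-b^2)-4b^2Y^2=\Pi-u\Psi,$$
$$\operatorname{div}f=u'/u+2u-1-b^2+q .$$

Since $\Psi'=-2q'$ and $2\Pi-\Psi(1+b^2-q)=\Theta$, we obtain

$$\operatorname{div}f=(\ln u|\Psi|)'+\frac\Theta\Psi,\qquad\operatorname{div}\frac{f}{u\Psi}=\frac{\Theta}{u\Psi^2}.\tag{B1}$$

Thus $\Psi$ is a Dulac function in the extended sense of Cherkas [19].

Assume $A<1/2$, that is, $b>1/3$. Then $(1-b)^2<(1-b^2)/2<4b^2$, and $\Theta<0$ wherever $\Psi\le0$.

**Fixed points.** At a zero of $q'$ in the open disc, $\Psi\ne0$ and

$$u=\frac\Pi\Psi,\qquad4b^2Y^2=\frac{q(4b^2-q)\Pi}{\Psi^2},\qquad2(p+bX)=\frac{(4b^2-q)(1-b^2+q)}\Psi .$$

Such points lie in the *inner region* $q<(1-b)^2$ or the *outer region* $q\ge4b^2$. They have $p+bX>0$, except for $a=-b$, which is not a fixed point.

Fixed points therefore have $Y>0$, where $(q,u)$ are coordinates. They correspond to the solutions of $\tau=T(q)$, where $T=(p+bX)/(bY)$ is evaluated on $q'=0$. Its square is the quotient in (5). In these coordinates the Jacobian has

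$$\det=-ubY\Psi\,\frac{dT}{dq},\qquad\operatorname{tr}=\frac\Theta\Psi .$$

The rational function $T^2$ has degree at most three. It runs from $0$ to $\infty$ on $(4b^2,(1+b)^2)$, and it tends to $\infty$ at both ends of $(0,(1-b)^2)$.

For $\beta>\beta_{\rm SN}$ there is consequently no inner fixed point. For $\beta<\beta_{\rm SN}$ there are exactly two, both simple: a point $E$ with positive determinant and a saddle $S$, with $q_E<q_S$. Every outer fixed point has positive trace and is unstable.

**Closed curves.** Consider a periodic orbit, or a cycle of fixed points and connecting orbits, in the open disc. It cannot meet the band $(1-b)^2\le q<4b^2$, because each arc $q=\text{const}$ there is crossed in only one direction. The outer region is simply connected and has $\Theta<0$, so (B1) excludes it as well. All closed curves thus lie in the inner region, and none exist for $\beta>\beta_{\rm SN}$.

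If $A\le2-\sqrt3$, then $3b^2\ge1$, and $\Theta<0$ for $q>0$. In this case there are no closed curves at all, and $E$ is a hyperbolic sink.

For $2-\sqrt3<A<1/2$, let $q_*$ be the zero of $\Theta$, and put $\Psi_*=\Psi(q_*)>0$. The point $E$ is hyperbolic unless $\tau=T(q_*)$. We now show that nonhyperbolic periodic orbits and homoclinic loops also occur only on null sets of parameters.

**Nonhyperbolic periodic orbits.** On such an orbit, $h(t)=\int_0^t\Theta/\Psi\,ds$ is periodic by (B1). The derivative of the return map with respect to $\tau$ is a nonzero multiple of [20]

$$\oint e^{-\int_0^t\operatorname{div}f}\,f\wedge\partial_\tau f\,dt .$$

Here $f\wedge\partial_\tau f=uq'/4$. Using (B1) and integrating by parts, this integral is a nonzero multiple of

$$\oint e^{-h}\frac{q'}\Psi\,dt=-\frac12\oint e^{-h}\,\frac\Theta\Psi\,\ln\frac\Psi{\Psi_*}\,dt<0 .$$

Indeed, $\Theta/\Psi$ and $\ln(\Psi/\Psi_*)$ both have the sign of $q_*-q$, and $q$ is not constant on the orbit.

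For fixed $b$, nearby periodic orbits therefore form a graph expressing $\tau$ as a function of position on a transversal. The nonhyperbolic ones are its critical points. Countably many such graphs suffice, so Sard's theorem gives a null set of $\tau$. Fubini's theorem gives a null set of parameters.

**Homoclinic loops.** Work in the connected open set of parameters with $b>1/3$ and $\beta<\beta_{\rm SN}$. At an inner zero of $q'$ with $q\ge q_S$, other than $S$, we have $u'<0$ and hence $q''=-\Psi u'>0$. So $q$ has no maximum there, and any orbit homoclinic to $S$ lies in $q<q_S$.

Because $\partial q'/\partial u=-\Psi\ne0$, exactly one stable and one unstable branch of $S$ enter this disc. A homoclinic orbit crosses any transversal at most once.

The set of parameters with a loop is relatively closed. At a limit of such parameters, the unstable branch stays in $q\le q_S$. If it did not return to $S$, the Poincaré–Bendixson theorem would make it approach a hyperbolic sink or cross a transversal twice. Either behavior persists under perturbation and excludes nearby loops.

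Near a parameter with a loop, the unstable branch follows that loop back to a neighborhood of $S$. Unless it closes up on this first return, it then enters $q>q_S$ or crosses a transversal again. Thus loops occur precisely at the zeros of the real-analytic function measuring the splitting of the two branches.

A relatively closed set that is locally the zero set of an analytic function is either null or the whole connected domain. There are no loops for $3b^2>1$, so this set is null.

**Proof of Theorem 2.** Exclude the saddle-node curve and the null sets just described. Let $\mathcal L$ be the forward limit set of a nonzero interior trajectory, modulo rotation. By (4), $\mathcal L\subset S_1\cup S_2$.

If $\mathcal L$ meets $S_1\cap S_2$ away from $\mathrm{SS}_\pi$, the trajectory converges to $\mathrm{SS}_0$. The same holds if $\mathcal L$ strictly contains $\mathrm{SS}_\pi$. In that case the Butler–McGehee lemma [21] places another point of the saddle's unstable manifold in $\mathcal L$.

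Otherwise, $\mathcal L$ is $\mathrm{SS}_\pi$ or lies in one open face. Limit sets are internally chain recurrent. For a planar flow with isolated fixed points, such sets consist of fixed points, periodic orbits and cycles of connecting orbits [22]. Here there are no connecting cycles and all periodic orbits are hyperbolic. Since $\mathcal L$ is connected, it is a single fixed point or periodic orbit.

There are countably many of these. Each one with an unstable direction, including $\mathrm{SS}_\pi$, attracts only a null set by the center-stable manifold theorem.

The others are hyperbolic sinks in their face, say $S_2$. Along them $\mathrm{Re}(\bar z_1H_1)$ has zero mean, so the transverse exponent is

$$-\langle\mathrm{Re}(\bar z_2H_2)\rangle=-\sin\beta\,\langle z^*Kz\rangle<0 .$$

They are therefore stable chimeras. ∎

## Appendix C. Complete synchronization

**Proof of Lemma 6.** While $z$ and $Z$ are within $\delta$ of $\mathrm{SS}_0$, each relative phase $\chi=\theta_k^\sigma-\arg z_1$ satisfies

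$$\dot\chi=\sin\alpha-\sin(\chi+\alpha)+O(\delta).$$

The unperturbed equation has a simple attracting zero at $0$ and a simple repelling zero at $\pi-2\alpha$. Each oscillator eventually remains within $C\delta$ of one of them.

Let $\mathcal E$ index the oscillators that remain near the repelling zero. It contains at most one member of each population, since two distinct members would separate exponentially. After choosing lifts, the solution eventually remains in the convex tube

$$\mathcal T=\{\theta\in\mathbb R^{nN}:\ \exists\phi\ \ \forall j,\ \ |\theta_j-\phi-(\pi-2\alpha)\mathbf 1_{\mathcal E}(j)|\le C\delta\},$$

where $j$ now runs over all oscillators.

The difference $v$ of two solutions in $\mathcal T$ obeys $\dot v_j=\sum_la_{jl}(t)(v_l-v_j)$. The coefficient $a_{jl}$ is $K_{\sigma\sigma'}/N$ times the mean of $\cos(\theta_l-\theta_j-\alpha)$ along the segment joining the two solutions. For $l\notin\mathcal E$, this mean is $\cos\alpha+O(\delta)$ if $j\notin\mathcal E$, and $-\cos\alpha+O(\delta)$ if $j\in\mathcal E$. Moreover, $\sum_{l\in\mathcal E}|a_{jl}|\le1/N$.

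If $\mathcal E$ is empty, compare with a synchronized solution. The coefficients are nonnegative, bounded, and bounded below on the edges of a connected graph. For such a linear consensus system, $\max v-\min v\to0$ [23]. The network synchronizes.

If $\mathcal E$ is nonempty, put $v_+=\max_{j\in\mathcal E}|v_j|$ and $v_-=\max_{j\notin\mathcal E}|v_j|$. While $v_+\ge2v_-$, we have, almost everywhere in time,

$$\dot v_+\ge\Big(\frac{\cos\alpha}4-\frac2N\Big)v_+,\qquad\dot v_-\le\frac{3}{2N}\,v_+ .$$

For $N>20/\cos\alpha$, the cone $v_+\ge2v_-$ is invariant, and nonzero differences in it grow exponentially. But membership in $\mathcal T$ requires $v_+\le v_-+4C\delta$, which bounds $v_+$ in the cone.

Hence each line parallel to a coordinate axis in $\mathcal E$ contains at most one point whose forward orbit stays in $\mathcal T$. By Fubini's theorem these points form a null set. A countable union over $\mathcal E$, lifts and integer entry times completes the proof. ∎

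**Proof of Lemma 7.** Fix $\xi$ and $\delta>0$. For each population,

$$|x_k-z|=\frac{1-|z|^2}{|1+\bar z\zeta\xi_k|}.$$

For fixed $z$, the values of $\zeta$ with $\max_k|x_k-z|\ge\delta$ therefore have measure $O(1-|z|^2)$. Constants here may depend on $N$ and $\delta$. For $s\ge1$, the part of this set with $1-|z|^2\ge e^{-s}$ has Haar measure $O(s)$.

Restrict to initial points with $1-|z_\sigma|^2\ge e^{-s_0}$ for all $\sigma$, where $s_0\ge1$. Since $|H_\sigma|\le1$, at time $t$ we have $1-|z_\sigma|^2\ge e^{-s_0-t}$.

By Lemma 1, the initial points for which every population has $\max_k|x_k^\sigma-z_\sigma|\ge\delta$ at time $t$ have Haar measure

$$O\big((s_0+t)^ne^{-\kappa t}\big).$$

This is summable over $t\in\delta\mathbb N$. All $x_k^\sigma$ and $z_\sigma$ move with speed at most one, so the Borel–Cantelli lemma gives

$$\limsup_{t\to\infty}\min_\sigma\max_k|x_k^\sigma-z_\sigma|\le3\delta$$

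almost everywhere. Let $\delta\to0$ and $s_0\to\infty$, and integrate over $\xi$. ∎

## References

[1] Y. Kuramoto and D. Battogtokh, *Nonlinear Phenom. Complex Syst.* **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, *Phys. Rev. Lett.* **93**, 174102 (2004).

[3] D. M. Abrams, R. Mirollo, S. H. Strogatz and D. A. Wiley, *Phys. Rev. Lett.* **101**, 084103 (2008).

[4] A. E. Motter, *Nat. Phys.* **6**, 164 (2010).

[5] E. A. Martens, M. J. Panaggio and D. M. Abrams, Basins of attraction for chimera states, *New J. Phys.* **18**, 022002 (2016); arXiv:1507.01457.

[6] Q. Li, K. C. Larosz, D. Han, P. Ji and J. Kurths, Basins of attraction of chimera states on networks, *Front. Physiol.* **13** (2022).

[7] S. Lee and K. Krischer, Attracting Poisson chimeras in two-population networks, arXiv:2108.02815.

[8] H. Irvine and G. A. Gottwald, Finite-size induced random switching of chimeras in a deterministic two-population Kuramoto–Sakaguchi model, arXiv:2510.12342.

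[9] S. Watanabe and S. H. Strogatz, *Physica D* **74**, 197 (1994).

[10] S. A. Marvel, R. E. Mirollo and S. H. Strogatz, *Chaos* **19**, 043104 (2009).

[11] A. Pikovsky and M. Rosenblum, *Phys. Rev. Lett.* **101**, 264103 (2008).

[12] V. Jaćimović and A. Crnkić, Möbius group actions in the solvable chimera model, arXiv:2110.14697.

[13] Y. Bakhtin and H.-B. Chen, Atypical exit events near a repelling equilibrium, arXiv:1911.06437.

[14] E. Ott and T. M. Antonsen, *Chaos* **18**, 037113 (2008).

[15] B. Chen, J. R. Engelbrecht and R. Mirollo, Hyperbolic geometry of Kuramoto oscillator networks, arXiv:1707.00713.

[16] A. Douady and C. J. Earle, *Acta Math.* **157**, 23 (1986).

[17] P. Massart, *Ann. Probab.* **18**, 1269 (1990).

[18] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, Springer (1988).

[19] L. A. Cherkas, *Differential Equations* **33**, 692 (1997).

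[20] L. Perko, *Differential Equations and Dynamical Systems*, 3rd ed., Springer (2001).

[21] H. L. Smith and P. Waltman, *The Theory of the Chemostat*, Cambridge University Press (1995).

[22] M. Benaïm and M. W. Hirsch, Chain recurrence in surface flows, *Discrete Contin. Dyn. Syst.* **1**, 1 (1995).

[23] L. Moreau, Stability of continuous-time distributed consensus algorithms, *Proc. 43rd IEEE Conference on Decision and Control* (2004).
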